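\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eproof}{\hfill$\square$}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Lacunary spectra and the uniformity conjectures]{On lacunary spectra and the uniformity conjectures for spectral measures on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

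\begin{abstract}
We show that a singular spectral measure on the real line need not be uniform in any of the senses conjectured by Dutkay and Lai and by Gabardo and Lai. For every probability distribution $\theta$ on $[0,1]$, there is a measure on $[0,1]$ with an exponential orthonormal basis whose local dimension exists almost everywhere and has distribution $\theta$. There is also a spectral measure whose support is an interval, which is singular to all its translates, and which is not a convolution factor of the Lebesgue measure on any fundamental domain of a lattice.

\smallskip

The proofs have a parallel in the equi-positivity method of An, Fu and Lai. They fix the measure and move the frequencies. We fix the frequencies and move the measure, using the obstruction to completeness as the perturbation.

\smallskip

The same argument shows that every sequence of positive reals with $\lambda_{k+1}/\lambda_k\ge q>2$ is a spectrum of some compactly supported measure. This fails for $q=2$.
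\end{abstract}
\maketitle

\section{Introduction}

\begin{definition}
For $\lambda\in\R$, put $e_\lambda(x)=e^{2\pi i\lambda x}$. A set $\Lambda\subset\R$ is a {\it spectrum} of a Borel probability measure $\mu$ on $\R$ if $E(\Lambda)=\{e_\lambda:\lambda\in\Lambda\}$ is an orthonormal basis of $L^2(\mu)$. Measures that have a spectrum are called {\it spectral}.
\end{definition}

The subject goes back to Fuglede \cite{F}, who conjectured that the normalized Lebesgue measure on a set is spectral exactly when the set tiles by translations. This fails in high dimensions \cite{T}, and also in the plane \cite{Z}. The first singular continuous spectral measure was found by Jorgensen and Pedersen \cite{JP}. Their construction grew into the theory of infinite convolutions generated by Hadamard triples \cite{S,LW,DHL,AFL}. It now supplies spectral measures of prescribed dimension \cite{DS,LMW}, Salem spectral measures \cite{LSX}, and arbitrarily sparse spectra \cite{AL}.

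\medskip

In the other direction, many results say that a spectral measure must look the same everywhere. It is discrete, absolutely continuous or singular continuous, and never a mixture of these \cite{HLL}. If it is absolutely continuous, then its density takes only one non-zero value \cite{DL}. Recent rigidity results for self-similar measures can be found in \cite{Lu,MW}.

Two conjectures give this expectation a precise form. The {\it local dimension} of $\mu$ at $x$ is
$$
d_\mu(x)=\lim_{r\to0}\frac{\log\mu(B(x,r))}{\log r}
$$
when the limit exists. The measure $\mu$ is {\it translationally absolutely continuous} if, whenever $F$ and $F+a$ are Borel subsets of $\supp\mu$ with $\mu(F)>0$, the measure $E\mapsto\mu((E\cap F)+a)$ is absolutely continuous with respect to $\mu$.

\begin{conjecture}[Dutkay and Lai \cite{DL}]\label{conjDL}
A measure with a Fourier frame, and in particular a spectral measure, is translationally absolutely continuous and has only one local dimension.
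\end{conjecture}

\begin{conjecture}[Generalized Fuglede conjecture, Gabardo and Lai \cite{GL}]\label{conjGL}
A compactly supported probability measure $\mu$ on $\R$ is spectral if and only if there are a probability measure $\nu$ and a fundamental domain $Q$ of a lattice such that $\mu*\nu$ is the normalized Lebesgue measure on $Q$.
\end{conjecture}

We read ``only one local dimension'' in the weakest sense, that is, up to a $\mu$-null set. Lev \cite{Lev} showed that the sum of an arc length measure and a surface measure can have a Fourier frame, so this part of Conjecture \ref{conjDL} fails for frames in higher dimensions. Fu and Lai \cite{FL} gave planar examples of the same kind. They also supported the conjecture on the line, by proving that the sum of the one-fourth and one-sixteenth Cantor measures has no Fourier frame.

Extra coordinates give a good deal of room. For instance, the image of the Lebesgue measure on $[0,1]$ under $x\mapsto(x,h(x))$ has spectrum $\Z\times\{0\}$ for every Borel function $h$. No such device exists on the line. Moreover, by the zero-one law of Jessen and Wintner \cite{JW}, an infinite convolution of discrete measures cannot have components of different Hausdorff dimensions. To our knowledge, the following question has remained open for each of the three properties in the conjectures.

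\medskip

{\bf (Qu 1)}: Must a singular spectral measure on $\R$ have only one local dimension? Must it be translationally absolutely continuous? Must it have a complement $\nu$ as in Conjecture \ref{conjGL}?

\medskip

\subsection{Main results} The answer is no in all three cases. In fact, spectrality puts no restriction at all on the distribution of the local dimension.

\begin{theorem}\label{main1}
There is a set $\Lambda\subset\Z$ with the following property. For every Borel probability measure $\theta$ on $[0,1]$, there is a singular continuous probability measure $\mu$ on $[0,1]$ with spectrum $\Lambda$ such that $d_\mu(x)$ exists for $\mu$-a.e.\ $x$ and
$$
\mu\{x:d_\mu(x)\in A\}=\theta(A)\qquad\text{for all Borel sets }A\subset[0,1].
$$
\end{theorem}

\begin{theorem}\label{main2}
Let $\Lambda=\{\pi^k:k\ge1\}$. There is a compactly supported, singular continuous probability measure $\mu$ with spectrum $\Lambda$ and with the following properties.
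\begin{enumerate}
\item The support of $\mu$ is an interval, and $\mu$ is singular to each of its non-trivial translates. Hence $\mu$ is not translationally absolutely continuous.
\item If $\mu=\mu_1*\mu_2$ with probability measures $\mu_1,\mu_2$, then $\mu_1$ or $\mu_2$ is a Dirac mass.
\item The real zeros of $\widehat\mu$ are the non-zero points of $\Lambda-\Lambda$. The spectra of $\mu$ are the sets $t+\Lambda$ and $t-\Lambda$, $t\in\R$.
\item There is no probability measure $\nu$ for which $\mu*\nu$ is the normalized Lebesgue measure on a fundamental domain of a lattice.
\end{enumerate}
\end{theorem}

\subsection{Prescribing the spectrum} In both theorems the spectrum is chosen first, and the measure is built afterwards. This is possible for a large class of sets.

\begin{definition}\label{defsparse}
Let $\Lambda\subset\R$ and $\Delta=\Lambda-\Lambda$. A point $\lambda\in\Lambda$ is {\it $R$-remote} if the interval $J=[\lambda-R,\lambda+R]$ satisfies
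$$
J\cap\Lambda=\{\lambda\},\qquad J\cap(-\Lambda)=\emptyset,\qquad J\cap\Delta\subset\lambda-\Lambda.
$$
We call $\Lambda$ {\it sparse} if $\Delta$ is uniformly discrete and $\Lambda$ has an $R$-remote point for every $R>0$.
\end{definition}

An $R$-remote point satisfies $|\lambda|>R/2$, so a sparse set is infinite.

\begin{theorem}\label{main3}
Every sparse set is a spectrum of a singular continuous probability measure whose support is a compact interval. In particular:
\begin{enumerate}
\item if $\lambda_1>0$ and $\lambda_{k+1}\ge q\lambda_k$ for all $k$, where $q>2$, then $\{\lambda_k\}$ is such a spectrum;
\item if $\Lambda_0\subset\Z$ and $\Lambda_0-\Lambda_0$ has density zero, then $\Lambda_0$ becomes such a spectrum after we add a sequence of integers, which may grow as fast as we wish.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The condition $q>2$ is sharp. If $E(\{2^k:k\ge0\})$ is orthonormal in $L^2(\mu)$, then $\widehat\mu(2^k)=\widehat\mu(2^{k+1}-2^k)=0$ for all $k$. The constant function is then orthogonal to the whole system.

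\medskip

\item Our argument has a parallel in the work of An, Fu and Lai \cite{AFL}. They obtain completeness from {\it equi-positivity}: every test point can be translated by some integer, however large, to a place where the Fourier transform of a tail measure is bounded below. The obstruction is a modulated measure whose Fourier transform vanishes on $\Z$, and they control it through weak limits.

Here we fix the frequencies and move the measure. If a test exponential $e_\xi$ is not in the closed span of $E(\Lambda)$, then its residual $g$ gives a measure $g\mu$ whose Fourier transform vanishes on $\Lambda$. For this very reason, adding a multiple of $\re(\overline g e_\lambda)\mu$ to $\mu$ is compatible with orthogonality when $\lambda$ is remote. The new measure is weakly close to $\mu$, but its Fourier transform at $\lambda-\xi$ has a size independent of $\lambda$. This leads to the implications
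\begin{equation}\label{implication}
\begin{aligned}
\Lambda\text{ is sparse}&\Longrightarrow\text{some family }\Phi\text{ is equi-positive along }\Lambda\\
&\Longrightarrow\text{a generic }\mu\in\overline\Phi\text{ has spectrum }\Lambda.
\end{aligned}
\end{equation}

\medskip

\item The other tools are classical. The measures in Theorem \ref{main1} are mixtures of generalized Riesz products (see \cite{Zy}, and \cite{P} for dimensions of Riesz products). The interpolation in Section 4 follows Ingham \cite{I}. Our use of Baire category follows Kaufman \cite{Kau} and Kahane \cite{Kah}. Tracking an $\ell^1$ norm together with an $\ell^2$ error, as in Lemma \ref{sequence}, is familiar from the analysis of greedy algorithms \cite{DT}.
\end{enumerate}
\end{remark}

\subsection{Organization of the paper} Section 2 fixes notation and collects standard facts. In Section 3, we define equi-positivity along a set and prove the second implication in (\ref{implication}). The first implication and Theorem \ref{main3} are proved in Section 4. Theorem \ref{main2} is proved in Section 5. Theorem \ref{main1} is proved in Section 6, which uses only Section 2 and Lemma \ref{sequence}. Section 7 contains some remarks and questions.

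\section{Notations and known results}

\subsection{Weak convergence} We write $\widehat\mu(\xi)=\int e_{-\xi}\,d\mu$ and $\langle f,h\rangle=\int f\overline h\,d\mu$, so that $\langle e_\xi,e_\lambda\rangle=\widehat\mu(\lambda-\xi)$. The circle is $\T=\R/\Z$. A set is {\it $\gamma$-separated} if its distinct points are at distance at least $\gamma$ from each other.

The probability measures on a compact interval form a compact metrizable space in the weak topology. Weak convergence implies locally uniform convergence of the Fourier transforms, and $\mu\mapsto\mu(J)$ is lower semicontinuous for open $J$. If $X$ is a closed subset of this space, a property holds for a {\it generic} $\mu\in X$ if it holds on a dense $G_\delta$ subset of $X$. By Baire's theorem, countably many generic properties hold simultaneously for a generic $\mu$.

\subsection{Completeness} Suppose that $E(\Lambda)$ is orthonormal in $L^2(\mu)$. For $\xi\in\R$, put
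$$
D(\mu,\xi)=1-\sum_{\lambda\in\Lambda}|\widehat\mu(\lambda-\xi)|^2,\qquad
S(\mu,\xi)=1+\sum_{\lambda\in\Lambda}|\widehat\mu(\lambda-\xi)|.
$$
Then $D(\mu,\xi)\in[0,1]$ is the squared distance from $e_\xi$ to the closed span of $E(\Lambda)$. If $S(\mu,\xi)<\infty$, the {\it residual}
$$
g=e_\xi-\sum_{\lambda\in\Lambda}\widehat\mu(\lambda-\xi)e_\lambda
$$
is continuous and satisfies
\begin{equation}\label{residual}
|g|\le S(\mu,\xi),\qquad \langle e_\lambda,g\rangle=0\ \ (\lambda\in\Lambda),\qquad\langle e_\xi,g\rangle=D(\mu,\xi).
\end{equation}
The uniqueness theorem for Fourier transforms gives the following form of the criterion in \cite{JP}.

\begin{lemma}\label{criterion}
Suppose that $E(\Lambda)$ is orthonormal in $L^2(\mu)$. If $D(\mu,\xi)=0$ for all $\xi\in\Q$, then $E(\Lambda)$ is complete. If $\mu$ is a measure on $\T$ and $\Lambda\subset\Z$, it is enough to take $\xi\in\Z$.
\end{lemma}

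The next lemma is a special case of results in \cite{HLL}. We include the short proof.

\begin{lemma}\label{singular}
Let $\Lambda$ be an infinite $\gamma$-separated set with $\sup_t\dist(t,\Lambda)=\infty$. If $\Lambda$ is a spectrum of $\mu$, then $\mu$ is singular continuous.
\end{lemma}

\begin{proof}
Bessel's inequality for $\one_{\{x\}}$ gives $\sum_{\lambda\in\Lambda}\mu(\{x\})^2\le\mu(\{x\})$, so $\mu$ has no atoms.

Suppose that $\mu$ has a non-zero absolutely continuous part $f\,dx$. Choose a Borel set $E$ with $0<|E|<\infty$ on which the singular part vanishes and $f\ge c>0$. Parseval's identity for $e_t\one_E/f$ gives
$$
\sum_{\lambda\in\Lambda}|\widehat{\one_E}(\lambda-t)|^2=\int_E\frac{dx}f>0\qquad(t\in\R).
$$
Integrate over $t\in[t_0,t_0+\gamma]$, where $\dist(t_0,\Lambda)\ge R$. The integral of the left side is at most $\int_{|\eta|\ge R-\gamma}|\widehat{\one_E}(\eta)|^2d\eta$. This tends to $0$ as $R\to\infty$, a contradiction.
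\end{proof}

\subsection{Local dimension} Let $\underline d_\mu$ and $\overline d_\mu$ denote the lower and upper limits in the definition of $d_\mu$.

\begin{lemma}\label{dimfacts}
Let $\mu$ be a probability measure on $\T$.
\begin{enumerate}
\item If a positive measure $\nu\le\mu$ satisfies $\nu(B(x,r))\le Cr^t$ for all $x$ and all small $r$, then $\underline d_\mu\ge t$ holds $\nu$-a.e.
\item If a Borel set $E$ has upper box dimension at most $t$, then $\overline d_\mu\le t$ holds $\mu$-a.e.\ on $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the ratio $\nu(B(x,r))/\mu(B(x,r))$ has a positive limit for $\nu$-a.e.\ $x$, by the Lebesgue--Besicovitch theorem. For (2), consider the dyadic intervals of length $2^{-n}$ that meet $E$ and have mass less than $2^{-n(t+2\epsilon)}$. Their total mass is at most $2^{-n\epsilon}$ for large $n$, so the Borel--Cantelli lemma applies.
\end{proof}

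\subsection{Two kernels} The Fej\'er kernel $K_M=\sum_{|j|<M}(1-|j|/M)e_j$ is non-negative, has integral $1$ on $\T$, and satisfies $K_M(x)\ge4M/\pi^2$ for $|x|\le1/(2M)$.

For $m\ge1$, the Fej\'er--Korovkin kernel is
$$
F_m=\Big|\sum_{j=0}^ma_je_j\Big|^2,\qquad a_j=\sqrt{\frac2{m+2}}\,\sin\frac{(j+1)\pi}{m+2}.
$$
It has degree $m$. We have $\sum a_j^2=1$ and $a_{j-1}+a_{j+1}=2\cos(\frac\pi{m+2})a_j$, where $a_{-1}=a_{m+1}=0$. Hence
\begin{equation}\label{korovkin}
0\le F_m\le m+1,\qquad\widehat{F_m}(0)=1,\qquad\widehat{F_m}(1)=\cos\frac\pi{m+2}.
\end{equation}

\section{Equi-positivity along a set of frequencies}

In \cite{AFL}, a family of measures is called equi-positive if, for some $\epsilon_0>0$, each member $\nu$ and each point $x$ admit an integer $k$ with $|\widehat\nu(x+k)|\ge\epsilon_0$. No such bound can hold along a set $\Lambda$ of orthogonal frequencies at a far-away point $\lambda$, unless there is room for it in Bessel's inequality. Our condition, which borrows the name, measures the bound against $D(\mu,\xi)$, and it allows the measure to move.

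\begin{definition}\label{defequi}
Let $\Lambda\subset\R$. Let $\Phi$ be a non-empty family of probability measures on a fixed compact interval, such that $E(\Lambda)$ is orthonormal in $L^2(\mu)$ and $S(\mu,\xi)<\infty$ for all $\mu\in\Phi$ and $\xi\in\R$. We say that $\Phi$ is {\it equi-positive along $\Lambda$} if there is $\epsilon_0\in(0,\frac12]$ with the following property. For all $\mu\in\Phi$ and $\xi\in\R$, there are $\mu_n\in\Phi$ and $\lambda_n\in\Lambda$ such that $\mu_n\to\mu$ weakly, $|\lambda_n|\to\infty$, and
\begin{equation}\label{equi}
\sum_{\lambda\in\Lambda}\Big|\widehat{\mu_n}(\lambda-\xi)-\widehat\mu(\lambda-\xi)-\epsilon_0\frac{D(\mu,\xi)}{S(\mu,\xi)}\one_{\{\lambda_n\}}(\lambda)\Big|\longrightarrow0.
\end{equation}
\end{definition}

Each use of (\ref{equi}) decreases $D$ but increases $S$, so later steps gain less. The next lemma shows that the total gain is still sufficient.

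\begin{lemma}\label{sequence}
Let $c>0$, $D_j\ge0$ and $S_j\ge1$. Suppose that for all $j\ge0$,
$$
D_{j+1}\le D_j-c\,\frac{D_j^2}{S_j^2},\qquad S_{j+1}^2\le S_j^2+2.
$$
Then $D_j\to0$.
\end{lemma}

\begin{proof}
The sequence $D_j$ decreases to a limit $D\ge0$, and $S_j^2\le S_0^2+2j$. Thus $D_0\ge cD^2\sum_j(S_0^2+2j)^{-1}$. The series diverges, so $D=0$.
\end{proof}

\begin{theorem}\label{generic}
Suppose that $\Phi$ is equi-positive along $\Lambda$, and let $X$ be its weak closure. Then $\Lambda$ is a spectrum of a generic $\mu\in X$.
\end{theorem}

\begin{proof}
Orthonormality of $E(\Lambda)$ passes to weak limits, so it holds for every $\mu\in X$. Fix $\xi\in\R$ and $\epsilon>0$. The function $D(\cdot,\xi)$ is an infimum of continuous functions on $X$. Therefore
$$
O_{\xi,\epsilon}=\{\mu\in X:D(\mu,\xi)<\epsilon\}
$$
is open. We claim that it is dense.

Suppose that a non-empty open set $V\subset X$ misses $O_{\xi,\epsilon}$. Take $\mu\in\Phi\cap V$, and write $D=D(\mu,\xi)\ge\epsilon$, $S=S(\mu,\xi)$ and $a=\epsilon_0D/S$. Let $\mu_n$ and $\lambda_n$ be as in Definition \ref{defequi}. Since $S<\infty$, we have $\widehat\mu(\lambda_n-\xi)\to0$. Hence (\ref{equi}) gives
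$$
D(\mu_n,\xi)\to D-a^2,\qquad S(\mu_n,\xi)^2\to(S+a)^2\le S^2+\tfrac54.
$$
For large $n$, we thus have $\mu_n\in\Phi\cap V$ and
$$
D(\mu_n,\xi)\le D-\frac{\epsilon_0^2}2\frac{D^2}{S^2},\qquad S(\mu_n,\xi)^2\le S^2+2.
$$
Repeat the argument with $\mu_n$ in place of $\mu$, and so on. By Lemma \ref{sequence}, we obtain measures in $V$ for which $D(\cdot,\xi)$ tends to $0$. This contradiction proves the claim.

A generic $\mu$ lies in $O_{\xi,1/m}$ for all $\xi\in\Q$ and $m\ge1$. Lemma \ref{criterion} completes the proof.
\end{proof}

\section{Equi-positive families from sparse sets}

Throughout Sections 4.1 and 4.2, $\Lambda$ is sparse and $\Delta=\Lambda-\Lambda$ is $\gamma$-separated. Then $\Lambda$ is also $\gamma$-separated. Note that $0\in\Delta=-\Delta$.

\subsection{Interpolation on the difference set} Fix an even function $\varphi\in C^\infty(\R)$ with integral $1$ which is positive on $(-1,1)$ and vanishes elsewhere. For $T>0$, put $w(x)=T^{-1}\varphi(x/T)$. Since $|\widehat w(\xi)|=|\widehat\varphi(T\xi)|\le C(1+T^2\xi^2)^{-1}$, there is $T_0$ such that for all $T\ge T_0$,
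\begin{equation}\label{diagonal}
\sum_{\delta'\in\Delta\setminus\{\delta\}}|\widehat w(\delta-\delta')|\le\frac14\qquad(\delta\in\Delta).
\end{equation}
We take $T=2T_0$ and $I=[-T,T]$. The extra room will be used in Section 5.

Let $\A$ be the Banach algebra of sums $P=\sum_{\eta\in\R}b_\eta e_\eta$ with norm $\|P\|=\sum|b_\eta|<\infty$. It is closed under conjugation, and $|P|\le\|P\|$. Every smooth function on $I$ extends to a smooth periodic function, so it is the restriction of an element of $\A$. A real function has a real extension of this kind.

\begin{lemma}\label{interpolation}
\begin{enumerate}
\item There is $C_0$ such that $\sum_{\eta\in\Gamma}|\widehat{wP}(\eta)|\le C_0\|P\|$ for all $P\in\A$ and all $\gamma$-separated sets $\Gamma$. Moreover, for each $P\in\A$,
$$
\sup_\Gamma\sum_{\eta\in\Gamma,\ |\eta|>R}|\widehat{wP}(\eta)|\longrightarrow0\qquad(R\to\infty),
$$
where $\Gamma$ runs over the $\gamma$-separated sets.
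\item Let $a\in\ell^1(\Delta)$ satisfy $a_{-\delta}=\overline{a_\delta}$. There is a real $P\in\A$ with $\widehat{wP}=a$ on $\Delta$ and $\|P\|\le\frac43\|a\|_1$. For $a=\one_{\{0\}}$, we can also require $\|P-1\|\le\frac13$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $P=e_y$ we have $\widehat{wP}(\eta)=\widehat w(\eta-y)$. Both statements then follow from the decay of $\widehat w$, with $C_0$ independent of $y$. The first extends to $\A$ by summation. The second extends to finite sums, and then to $\A$ by the first.

(2) By (\ref{diagonal}), the symmetric matrix $G=(\widehat w(\delta-\delta'))_{\delta,\delta'\in\Delta}$ satisfies $\|G-\mathrm{Id}\|\le\frac14$ on $\ell^1(\Delta)$. Hence $\|G^{-1}-\mathrm{Id}\|\le\frac13$. Put $b=G^{-1}a$ and $P=\sum b_\delta e_\delta$. Then $\widehat{wP}=a$ on $\Delta$, and the norm bounds hold. By the symmetry of $a$, the same is true for $\overline P$, and hence for $\re P$.
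\end{proof}

\subsection{Regular measures} We call $\mu=wP\,dx$ {\it regular} if $P\in\A$ is real, $\min_IP>0$, and $\widehat\mu=\one_{\{0\}}$ on $\Delta$. Let $\Phi$ be the family of regular measures, and let $X$ be its weak closure.

By Lemma \ref{interpolation}(2), $\Phi$ is non-empty. Each $\mu\in\Phi$ is a probability measure with support $I$, and $E(\Lambda)$ is orthonormal in $L^2(\mu)$. By Lemma \ref{interpolation}(1), $S(\mu,\xi)<\infty$ for all $\xi$.

\begin{lemma}\label{perturb}
Let $\mu=wP\,dx$ be regular, and let $H_1,\dots,H_m\in\A$. Let $t_{n,j}$ be real numbers with $|t_{n,j}|\to\infty$ as $n\to\infty$, and put
$$
M_n=1+2\re\sum_{j=1}^mH_je_{t_{n,j}}.
$$
Suppose that $M_n\ge c>0$ on $I$ for all $n$, and that
\begin{equation}\label{smallerror}
\epsilon_n:=\sum_{j=1}^m\sum_{\delta\in\Delta}|\widehat{wPH_j}(\delta-t_{n,j})|\longrightarrow0.
\end{equation}
Then there are real $U_n\in\A$ with $\|U_n\|\to0$ such that $\mu_n=w(PM_n+U_n)\,dx$ is regular for all large $n$. Moreover, $\mu_n\to\mu$ weakly.
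\end{lemma}

\begin{proof}
Let $a_\delta$ be the Fourier transform at $\delta\in\Delta$ of the real function $wP(M_n-1)$. Then $a_{-\delta}=\overline{a_\delta}$, and $\|a\|_1\le2\epsilon_n$ because $\Delta=-\Delta$. Apply Lemma \ref{interpolation}(2) to $-a$ to obtain $U_n$. Then $\widehat{\mu_n}=\widehat\mu$ on $\Delta$. On $I$, we have $PM_n+U_n\ge c\min_IP-\|U_n\|$, which is positive for large $n$. The weak convergence follows from the Riemann--Lebesgue lemma.
\end{proof}

The following proposition is the main step of the paper.

\begin{proposition}\label{key}
The family $\Phi$ is equi-positive along $\Lambda$, with $\epsilon_0=\frac14$.
\end{proposition}

\begin{proof}
Fix $\mu=wP\,dx\in\Phi$ and $\xi\in\R$. Write $D=D(\mu,\xi)$ and $S=S(\mu,\xi)$, and let $g\in\A$ be the residual. Choose an $n$-remote point $\lambda_n\in\Lambda$ for each $n$, and put
$$
H=\frac{\overline g}{4S},\qquad M_n=1+2\re(He_{\lambda_n})\ge\frac12.
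$$
Since $\widehat{wPH}(-y)=\langle e_y,g\rangle/(4S)$, (\ref{residual}) gives
\begin{equation}\label{vanish}
\widehat{wPH}(-\lambda)=0\quad(\lambda\in\Lambda),\qquad\widehat{wPH}(-\xi)=\frac D{4S}.
\end{equation}

We first check (\ref{smallerror}). If $\delta\in\Delta$ and $|\delta-\lambda_n|\le n$, then $\delta-\lambda_n\in-\Lambda$ because $\lambda_n$ is $n$-remote. The corresponding term is zero by (\ref{vanish}). The sum of the remaining terms tends to $0$ by Lemma \ref{interpolation}(1). Lemma \ref{perturb} therefore gives regular measures $\mu_n=w(PM_n+U_n)\,dx$ converging weakly to $\mu$.

For $\lambda\in\Lambda$, the difference $\widehat{\mu_n}(\lambda-\xi)-\widehat\mu(\lambda-\xi)$ equals
$$
\widehat{wPH}(\lambda-\lambda_n-\xi)+\widehat{wP\overline H}(\lambda+\lambda_n-\xi)+\widehat{wU_n}(\lambda-\xi).
$$
At $\lambda=\lambda_n$, the first term is $D/(4S)$ by (\ref{vanish}). We have $|\lambda-\lambda_n|>n$ for all other $\lambda\in\Lambda$, and $|\lambda+\lambda_n|>n$ for all $\lambda\in\Lambda$. Also $\|U_n\|\to0$. By Lemma \ref{interpolation}(1), all the other contributions tend to $0$ in $\ell^1(\Lambda)$. This is (\ref{equi}).
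\end{proof}

\subsection{Examples of sparse sets}

\begin{proposition}\label{examples}
\begin{enumerate}
\item If $\lambda_1>0$ and $\lambda_{k+1}\ge q\lambda_k$ with $q>2$, then $\Lambda=\{\lambda_k\}$ is sparse, and $\#(\Delta\cap[-x,x])=O(\log^2x)$ as $x\to\infty$.
\item If $\Lambda_0\subset\Z$ and $\Lambda_0-\Lambda_0$ has density zero, then $\Lambda_0\cup\{t_k\}$ is sparse for a suitable sequence of integers $t_k$, which may grow as fast as we wish.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The positive points of $\Delta$ form the blocks $B_j=\{\lambda_j-\lambda_i:i<j\}$, $j\ge2$. We have $B_j\subset[(q-1)\lambda_{j-1},\lambda_j)$, and each block is $\lambda_1$-separated. So $\Delta$ is separated with $\gamma=\min(1,q-2)\lambda_1$. If $R<\min(\frac12,q-2)\lambda_k$, then
$$
[\lambda_k-R,\lambda_k+R]\subset(\lambda_k/2,(q-1)\lambda_k).
$$
This interval meets $\Lambda$ only at $\lambda_k$, and it meets no block other than $B_k$. Hence $\lambda_k$ is $R$-remote. Finally, $\#B_j<j$, and $B_j$ meets $[0,x]$ only if $j=O(\log x)$.

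(2) The symmetric set $Z=(\Lambda_0-\Lambda_0)\cup\Lambda_0\cup(-\Lambda_0)$ has density zero. Put $t_0=0$. For $k\ge1$, choose an integer $t_k>2t_{k-1}+k$ such that
$$
t_k,\qquad2t_k,\qquad t_k\pm t_j\quad(1\le j<k)
$$
are all at distance more than $k$ from $Z$. Only a set of integers of density zero is excluded, so $t_k$ can be arbitrarily large.

Let $\Lambda=\Lambda_0\cup\{t_k:k\ge1\}$ and $J=[t_k-k,t_k+k]$. By the choice of the sequence, $J$ misses $Z$, every $\Lambda_0-t_j$, and every $t_j-\Lambda_0$ with $j\ne k$. By the growth condition, $J$ contains no $-t_j$, no $t_j$ with $j\neq k$, and no $t_i-t_j$ with $i\ne k$. Thus $t_k$ is $k$-remote. The difference set lies in $\Z$, so it is uniformly discrete.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main3}.} By Proposition \ref{key} and Theorem \ref{generic}, $\Lambda$ is a spectrum of a generic $\mu\in X$. For an open interval $J\subset I$, the set $\{\mu\in X:\mu(J)>0\}$ is open and contains $\Phi$. So a generic $\mu$ has support $I$. If $\lambda$ is $R$-remote, then $\dist(\lambda+R/2,\Lambda)\ge R/2$. Hence $\mu$ is singular continuous by Lemma \ref{singular}. Statements (1) and (2) follow from Proposition \ref{examples}. \eproof

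\section{Non-uniform spectral measures (I): translations and tilings}

We keep the notation $\Lambda,\Delta,T,I,\Phi,X$ of Section 4, and we establish two more generic properties.

\subsection{The zero set}

\begin{proposition}\label{zeros}
For a generic $\mu\in X$, the set of real zeros of $\widehat\mu$ is $\Delta\setminus\{0\}$.
\end{proposition}

\begin{proof}
Fix $\xi_0\in\R\setminus\Delta$. We first find a real function $v\in C_c^\infty((-T,T))$ with $\widehat v=0$ on $\Delta$ and $\widehat v(\xi_0)\ne0$.

Lemma \ref{interpolation} also holds with $T_0$ in place of $T$. It gives a probability density $h$ supported in $[-T_0,T_0]$ with $\widehat h=0$ on $\Delta\setminus\{0\}$. Take a non-zero real $\psi\in C_c^\infty((-T_0,T_0))$ and put $v_0=h*\psi'$. The entire function $\widehat{v_0}$ vanishes on $\Delta$, but not identically. It has the same order of vanishing $k\ge0$ at $\xi_0$ and at $-\xi_0$. By the Paley--Wiener theorem,
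$$
\widehat v(\xi)=\widehat{v_0}(\xi)\,(\xi^2-\xi_0^2)^{-k}
$$
defines a real function $v\in C_c^\infty((-T,T))$. Since $\pm\xi_0\notin\Delta$, it has the required properties.

Choose a compact interval $J$, with $\xi_0$ in its interior, on which $\widehat v\ne0$. In particular, $0\notin J$. The set $O_J$ of those $\mu\in X$ for which $\widehat\mu$ has no zero in $J$ is open. To see that it is dense, take $\mu\in\Phi$. The functions $v/w$ and $v'/w$, extended by zero, are smooth on $I$. Therefore
$$
\mu_{s,t}=\mu+(sv+tv')\,dx
$$
is regular for all small real $s,t$. Its Fourier transform is $\widehat\mu(\xi)+(s+2\pi it\xi)\widehat v(\xi)$. This vanishes at $\xi\in J$ only if
$$
(s,t)=-\Big(\re r(\xi),\ \frac{\im r(\xi)}{2\pi\xi}\Big),\qquad\text{where }r=\widehat\mu/\widehat v.
$$
As $\xi$ runs through $J$, these points trace a smooth curve, which has planar measure zero. So $\mu_{s,t}\in O_J$ for some arbitrarily small $(s,t)$.

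Countably many such intervals $J$ cover $\R\setminus\Delta$, and the proposition follows.
\end{proof}

\subsection{Absence of additive structure}

\begin{proposition}\label{sidon}
Suppose that $\#(\Delta\cap[-x,x])=o(x)$. Then a generic $\mu\in X$ gives full mass to a Borel set $\Omega$ such that
\begin{equation}\label{B2}
x_1,x_2,x_3,x_4\in\Omega,\quad x_1+x_2=x_3+x_4\quad\Longrightarrow\quad\{x_1,x_2\}=\{x_3,x_4\}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\kappa=1/(4T^2)$ and $u(x)=e^{2\pi i\kappa x^2}$. For $m\ge2$, the set
$$
O_m=\Big\{\mu\in X:\ \re\int u\,e_{-t}\,d\mu>1-\frac2m\ \text{ for some }t\in\R\Big\}
$$
is open. We show that it is dense. Write
$$
\frac1m+\Big(1-\frac1m\Big)K_m(y)=1+2\sum_{j=1}^{m-1}b_j\cos2\pi jy.
$$
This function is at least $1/m$, and $b_1=(1-1/m)^2>1-2/m$.

For fixed $n$ and $j$, the set of $\tau\in[0,x]$ with $\dist(j\tau,\Delta)\le n$ has measure $o(x)$. So we can choose $\tau_n>0$ with $\dist(j\tau_n,\Delta)>n$ for $1\le j<m$. In particular, $\tau_n\to\infty$.

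Let $\mu\in\Phi$. We apply Lemma \ref{perturb} with $t_{n,j}=j\tau_n$ and with $H_j\in\A$ equal to $b_j\overline u^{\,j}$ on $I$. On $I$, $M_n$ is the function above evaluated at $y=\tau_nx-\kappa x^2$, so $M_n\ge1/m$. Condition (\ref{smallerror}) follows from Lemma \ref{interpolation}(1). We obtain regular measures $\mu_n\to\mu$. By the Riemann--Lebesgue lemma, $\int u\,e_{-\tau_n}\,d\mu_n\to b_1$. Hence $\mu_n\in O_m$ for large $n$.

If $\mu\in\bigcap_mO_m$, then $u$ is a limit of exponentials in $L^2(\mu)$. So some sequence $e_{t_n}$ converges to $u$ at every point of a Borel set $\Omega\subset I$ of full measure. Let $x_1+x_2=x_3+x_4$ with all $x_i\in\Omega$. Passing to the limit gives $u(x_1)u(x_2)=u(x_3)u(x_4)$. Thus $\kappa(x_1^2+x_2^2-x_3^2-x_4^2)$ is an integer. Its modulus is at most $\frac12$, so it is zero. Two pairs with the same sum and the same sum of squares coincide, which proves (\ref{B2}).
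\end{proof}

\noindent{\bf Proof of Theorem \ref{main2}.} By Proposition \ref{examples}(1), $\Lambda=\{\pi^k:k\ge1\}$ is sparse and satisfies the hypothesis of Proposition \ref{sidon}. Choose $\mu\in X$ with all the generic properties proved so far. It is singular continuous, its support is $I$, and $\Lambda$ is a spectrum.

\medskip

(1) Let $a\ne0$. If $x,y\in\Omega\cap(\Omega+a)$, then (\ref{B2}) applied to $x+(y-a)=y+(x-a)$ gives $x=y$. As $\mu$ has no atoms, $\mu(\Omega+a)=0$. The translate of $\mu$ by $a$ is carried by $\Omega+a$, so it is singular to $\mu$. Taking $F=[-T,0]$ and $0<a<T$ shows that $\mu$ is not translationally absolutely continuous.

\medskip

(2) Suppose that $\mu=\mu_1*\mu_2$. Let $x,x',y,y'$ be independent, where $x,x'$ have law $\mu_1$ and $y,y'$ have law $\mu_2$. Almost surely, the four points $x+y$, $x'+y'$, $x+y'$ and $x'+y$ lie in $\Omega$. Then (\ref{B2}) forces $x=x'$ or $y=y'$. By independence, one of these two events has probability $1$. The corresponding measure is a Dirac mass.

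\medskip

(3) The zeros are given by Proposition \ref{zeros}. Let $\Lambda'$ be a spectrum of $\mu$, translated so that it contains $0$. Then $\Lambda'-\Lambda'\subset\Delta$, so each non-zero point of $\Lambda'$ has the form $\pi^i-\pi^j$ with $i\ne j$.

The powers of $\pi$ are linearly independent over $\Q$. Hence two distinct points of this form have their difference in $\Delta$ only if they share the index $i$ or share the index $j$. It follows that all the non-zero points of $\Lambda'$ share the same $i$, or all share the same $j$. That is, $\Lambda'\subset\pi^i-\Lambda$ or $\Lambda'\subset\Lambda-\pi^j$. All the sets $t\pm\Lambda$ are spectra, since $\Lambda$ is one. A spectrum cannot properly contain another spectrum, so equality holds.

\medskip

(4) Suppose that $\mu*\nu=a^{-1}\one_Q\,dx$, where $a>0$ and $Q$ is a Borel fundamental domain of $a\Z$. Then $\widehat\mu(n/a)\widehat\nu(n/a)=0$ for every integer $n\ne0$. By linear independence, $a^{-1}\Z$ contains at most two non-zero points of $\Delta$. By (3), $\widehat\nu(n/a)=0$ for all but finitely many $n$.

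The image of $\nu$ in $\R/a\Z$ therefore has a non-zero trigonometric polynomial $p$ as its density. Consequently $\nu=f\,dx$ is absolutely continuous, and $\sum_kf(x+ka)=p(x)>0$ almost everywhere. So the set $W=\{f>0\}$ has Lebesgue measure at least $a$.

On the other hand,
$$
1=\mu*\nu(Q)=\int\nu(Q-x)\,d\mu(x).
$$
For $\mu$-a.e.\ $x$, we thus have $W\subset Q-x$ up to a Lebesgue null set. Since $|Q|=a$, it follows that $W=Q-x$ up to a null set. Using two different values of $x$, we find that $Q$ is invariant under a non-zero translation, up to a null set. This is impossible, as $0<|Q|<\infty$. \eproof

\section{Non-uniform spectral measures (II): local dimensions}

In this section we work on $\T$. There the step of Proposition \ref{key} can be carried out with trigonometric polynomials, and no correction term is needed. We perform it only at a thin set of levels, and we use the other levels to control the dimension. Fix a Borel probability measure $\theta$ on $[0,1]$, and put
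$$
N_1=8,\qquad N_{k+1}=2^{k+3}N_k,\qquad\Lambda=\{N_k:k\text{ is a square}\}.
$$
Let $\Lambda_k=\Lambda\cap[0,N_k]$, with $\Lambda_0=\emptyset$. Note that $N_{k+1}\ge16N_k$, that $N_k\ge7k$, and that $\log_2N_k=k^2/2+O(k)$.

\subsection{The products} For $s\in[0,1]$, we will define trigonometric polynomials $P_{k,s}\ge0$ and set
$$
\rho_{k,s}=\prod_{j=1}^kP_{j,s},\qquad\rho_k=\int\rho_{k,s}\,d\theta(s),\qquad\rho_{0,s}=\rho_0=1.
$$
The factors will have the following property:
\begin{equation}\label{frequencies}
\text{the frequencies }\eta\text{ of }P_{k,s}-1\text{ satisfy }\tfrac67N_k\le|\eta|\le2^kN_k.
\end{equation}
Since $2^kN_k=N_{k+1}/8$, this gives $\deg\rho_{k,s}\le\frac18\cdot\frac{16}{15}N_{k+1}<\frac17N_{k+1}$. Hence the frequencies of $\rho_{k,s}-\rho_{k-1,s}$ have modulus at least $\frac57N_k$, and so
\begin{equation}\label{stable}
\widehat{\rho_{k,s}}(\eta)=\widehat{\rho_{k-1,s}}(\eta)\qquad\text{for }\eta\in\Z,\ |\eta|\le N_k/2.
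\end{equation}
In particular, $\rho_{k,s}$ and $\rho_k$ are probability densities.

\medskip

If $k$ is not a square, we use the Fej\'er--Korovkin kernel and put
$$
P_{k,s}(x)=F_m(N_kx),\qquad m=\lfloor2^{k(1-s)}\rfloor.
$$
Then (\ref{frequencies}) holds.

\medskip

If $k$ is a square, the factor will not depend on $s$. It depends on a test integer $\xi$ with $|\xi|\le N_k/7$, to be specified below. Assume inductively that $E(\Lambda_{k-1})$ is orthonormal in $L^2(\rho_{k-1}\,dx)$. Let $D$, $S$ and $g$ be the quantities of Section 2.2 for the set $\Lambda_{k-1}$, the measure $\rho_{k-1}\,dx$ and the point $\xi$. Put
$$
P_{k,s}=1+\frac1S\re(\overline g\,e_{N_k}).
$$
Then $0\le P_{k,s}\le2$. Since $\deg g\le N_k/7$, (\ref{frequencies}) holds. Moreover,
$$
\rho_k=\rho_{k-1}+\frac1{2S}\rho_{k-1}\overline g\,e_{N_k}+\frac1{2S}\rho_{k-1}g\,e_{-N_k}.
$$
For an integer $y$ with $|y|\le N_k/7$, only the middle term contributes to the coefficient at $N_k-y$. That coefficient is $\langle e_y,g\rangle/(2S)$, with the inner product taken in $L^2(\rho_{k-1}\,dx)$. By (\ref{residual}),
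\begin{equation}\label{capture}
\widehat{\rho_k}(N_k-\lambda)=0\quad(\lambda\in\Lambda_{k-1}),\qquad\widehat{\rho_k}(N_k-\xi)=\frac D{2S}.
\end{equation}

By (\ref{stable}) and (\ref{capture}), $E(\Lambda_k)$ is orthonormal in $L^2(\rho_k\,dx)$. By (\ref{stable}), this persists at the non-square levels, so the induction continues. Also, the values of $D$ and $S$ at $\xi$ after level $k$ are
\begin{equation}\label{update}
D'=D-\frac{D^2}{4S^2},\qquad S'=S+\frac D{2S},\qquad\text{and}\qquad S'^2\le S^2+2.
\end{equation}
Again by (\ref{stable}), these values do not change before the next square level.

\medskip

It remains to choose the test integers. Take a sequence $\xi_1,\xi_2,\dots$ with $|\xi_\ell|\le\ell$ in which every integer occurs infinitely often. We divide the square levels into consecutive stages. In stage $\ell$, we use $\xi=\xi_\ell$ at successive square levels, and we stop the first time that $D'<1/\ell$. By (\ref{update}) and Lemma \ref{sequence}, each stage ends after finitely many levels. Every level $k$ in stage $\ell$ satisfies $k\ge\ell$, so $|\xi_\ell|\le N_k/7$ as required.

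\medskip

By (\ref{stable}), the measures $\rho_{k,s}\,dx$ converge weakly to a probability measure $\mu_s$ with
\begin{equation}\label{limit}
\widehat{\mu_s}(\eta)=\widehat{\rho_{k,s}}(\eta)\qquad\text{for }\eta\in\Z,\ |\eta|\le N_{k+1}/2.
\end{equation}
Each $\rho_{k,s}$ is a step function of $s$, so $s\mapsto\mu_s$ is Borel. We define
$$
\mu=\int\mu_s\,d\theta(s).
$$

\begin{proposition}\label{spectral}
The set $\Lambda$ is a spectrum of $\mu$.
\end{proposition}

\begin{proof}
Orthonormality passes to the weak limit. Let $k$ be the last level of stage $\ell$. By (\ref{limit}), $\widehat\mu(\lambda-\xi_\ell)=\widehat{\rho_k}(\lambda-\xi_\ell)$ for all $\lambda\in\Lambda_k$. Hence $D(\mu,\xi_\ell)<1/\ell$. Every integer equals $\xi_\ell$ for infinitely many $\ell$, so Lemma \ref{criterion} applies.
\end{proof}

\subsection{The dimension of the components}

\begin{lemma}\label{lower}
For each $\epsilon>0$, there is $C_\epsilon$ such that $\mu_s(B(x,r))\le C_\epsilon r^{s-\epsilon}$ for all $s\in[0,1]$, $x\in\T$ and $0<r\le1/N_2$.
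\end{lemma}

\begin{proof}
Choose $k\ge1$ with $1/N_{k+2}<r\le1/N_{k+1}$, and put $M=N_{k+1}/2$. By (\ref{limit}), $K_M*\mu_s=K_M*\rho_{k,s}$. Hence
$$
\mu_s(B(x,r))\le\frac{\pi^2}{4M}(K_M*\rho_{k,s})(x)\le\frac5{N_{k+1}}\|\rho_{k,s}\|_\infty.
$$
At every level $j$, we have $P_{j,s}\le2\cdot2^{j(1-s)}$. So the right side is at most $2^{-sk^2/2+O(k)}$, uniformly in $s$. Since $\log_2(1/r)=k^2/2+O(k)$, the lemma follows.
\end{proof}

Write $\|t\|_\T=\dist(t,\Z)$, and define
$$
E_{s,n}=\big\{x\in\T:\ \|N_kx\|_\T\le k2^{-k(1-s)}\text{ for all non-squares }k\ge n\big\}.
$$
The sets $E_s=\bigcup_nE_{s,n}$ increase with $s$.

\begin{lemma}\label{upper}
We have $\mu_s(E_s)=1$, and each $E_{s,n}$ has upper box dimension at most $s$.
\end{lemma}

\begin{proof}
Let $k$ be a non-square and $m=\lfloor2^{k(1-s)}\rfloor$. As $\deg\rho_{k-1,s}<N_k$, (\ref{limit}) and (\ref{korovkin}) give $\widehat{\mu_s}(N_k)=\widehat{F_m}(1)=\cos\frac\pi{m+2}$. Using $1-\cos2\pi t\ge8\|t\|_\T^2$, we obtain
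$$
8\int\|N_kx\|_\T^2\,d\mu_s(x)\le1-\cos\frac\pi{m+2}\le5\cdot2^{-2k(1-s)}.
$$
By Chebyshev's inequality, the $k$th condition in the definition of $E_{s,n}$ fails on a set of $\mu_s$-measure at most $k^{-2}$. The Borel--Cantelli lemma gives $\mu_s(E_s)=1$.

Call the intervals $[i/N_k,(i+1)/N_k)$ the cells of level $k$. Let $A_k$ be the number of those which meet $E_{s,n}$. We always have $A_{k+1}\le2^{k+3}A_k$. If $k\ge n$ is not a square, then the points of $E_{s,n}$ in a cell of level $k$ lie within $k2^{-k(1-s)}/N_k$ of one of its endpoints. In this case,
$$
A_{k+1}\le2\,(8k2^{ks}+1)A_k\le18k2^{ks}A_k.
$$
The squares below $k$ have sum $O(k^{3/2})$. Hence $\log_2A_k\le sk^2/2+O(k^{3/2})$, with a constant depending on $n$. Since $\log_2N_k=k^2/2+O(k)$, the dimension bound follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main1}.} By Lemma \ref{criterion} and Proposition \ref{spectral}, $E(\Lambda)$ is an orthonormal basis of $L^2(\mu)$. We identify $\T$ with $[0,1)$. By Lemma \ref{singular}, $\mu$ is singular continuous. In particular, the identification does not affect local dimensions outside a null set.

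Let $t\in\Q\cap[0,1]$. By Lemma \ref{lower}, the measure $\nu_t=\int_{[t,1]}\mu_s\,d\theta(s)\le\mu$ satisfies $\nu_t(B(x,r))\le C_\epsilon r^{t-\epsilon}$ for every $\epsilon>0$. By Lemma \ref{dimfacts}(1), $\underline d_\mu\ge t$ holds $\nu_t$-a.e. So it holds $\mu_s$-a.e.\ for $\theta$-a.e.\ $s\ge t$.

By Lemmas \ref{upper} and \ref{dimfacts}(2), $\overline d_\mu\le t$ holds $\mu$-a.e.\ on $E_t$. We have $\mu_s(E_t)=1$ for $s\le t$. So $\overline d_\mu\le t$ holds $\mu_s$-a.e.\ for $\theta$-a.e.\ $s\le t$.

There are only countably many values of $t$. Hence, for $\theta$-a.e.\ $s$, we have $d_\mu=s$ at $\mu_s$-a.e.\ point. Therefore $d_\mu$ exists $\mu$-a.e., and
$$
\mu\{d_\mu\in A\}=\int\mu_s\{d_\mu\in A\}\,d\theta(s)=\theta(A).
$$
The proof is complete. \eproof

\section{Remarks and open questions}

\subsection{Components of different dimensions} Take $\theta=p\delta_s+(1-p)\delta_t$, where $s\ne t$ and $0<p<1$. Then $\mu=p\mu_s+(1-p)\mu_t$, and the two components are mutually singular. Since $\Lambda\subset\Z$, we can translate $\mu_t$ to $[2,3]$ and keep the same spectrum. So a spectral measure can consist of two pieces in disjoint intervals, with any two exact dimensions and any two masses. This should be compared with the example without Fourier frames in \cite{FL}, whose pieces are Ahlfors regular. Our construction does not give such regularity.

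\medskip

{\bf (Qu 2)}: Can the sum of two Ahlfors regular measures on $\R$, with disjoint supports and different dimensions, be spectral?

\medskip

Our method makes infinitely many choices, so it does not apply to self-similar measures. In particular, it leaves untouched the conjecture of Mao and Wu \cite{MW} on unequal contraction ratios. Likewise, Theorem \ref{main2} concerns a singular measure and the ``only if'' part of Conjecture \ref{conjGL}. It makes no claim about the ``if'' part, or about Fuglede's conjecture for subsets of the line.

\subsection{Which sets are spectra?} Theorem \ref{main3} gives a sufficient condition. It is not necessary, as $\Z$ shows. One necessary condition is that no point $t\notin\Lambda$ satisfies $t-\Lambda\subset\Lambda-\Lambda$, since $e_t$ would then be orthogonal to $E(\Lambda)$. This is the condition that excludes $\{1,2,4,8,\dots\}$. By contrast, $\{0,1,2,4,8,\dots\}$ is sparse, because $2^k$ is $R$-remote for $R<2^{k-1}$. Hence it is a spectrum.

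\medskip

{\bf (Qu 3)}: Is this necessary condition sufficient for increasing sequences of integers with $\liminf\lambda_{k+1}/\lambda_k>1$?

\medskip

Sets of polynomial growth are also of interest. Only $O(x^{2/3})$ integers in $[0,x]$ are differences of two positive cubes. By Theorem \ref{main3}(2), the positive cubes become a spectrum after an arbitrarily thin sequence is added to them.

\medskip

{\bf (Qu 4)}: Is $\{n^3:n\ge1\}$ itself a spectrum of some measure?

\begin{thebibliography}{99}

\bibitem{AFL} L.-X. An, X.-Y. Fu, C.-K. Lai, On spectral Cantor-Moran measures and a variant of Bourgain's sum of sine problem, Adv. Math. 349 (2019), 84--124.

\bibitem{AL} L.-X. An, C.-K. Lai, Arbitrarily sparse spectra for self-affine spectral measures, Anal. Math. 49 (2023), 19--42.

\bibitem{DS} X.-R. Dai, Q. Sun, Spectral measures with arbitrary Hausdorff dimensions, J. Funct. Anal. 268 (2015), 2464--2477.

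\bibitem{DT} R. A. DeVore, V. N. Temlyakov, Some remarks on greedy algorithms, Adv. Comput. Math. 5 (1996), 173--187.

\bibitem{DHL} D. E. Dutkay, J. Haussermann, C.-K. Lai, Hadamard triples generate self-affine spectral measures, Trans. Amer. Math. Soc. 371 (2019), 1439--1481.

\bibitem{DL} D. E. Dutkay, C.-K. Lai, Uniformity of measures with Fourier frames, Adv. Math. 252 (2014), 684--707.

\bibitem{FL} X.-Y. Fu, C.-K. Lai, Translational absolute continuity and Fourier frames on a sum of singular measures, J. Funct. Anal. 274 (2018), 2477--2498.

\bibitem{F} B. Fuglede, Commuting self-adjoint partial differential operators and a group theoretic problem, J. Funct. Anal. 16 (1974), 101--121.

\bibitem{GL} J.-P. Gabardo, C.-K. Lai, Spectral measures associated with the factorization of the Lebesgue measure on a set via convolution, J. Fourier Anal. Appl. 20 (2014), 453--475.

\bibitem{HLL} X.-G. He, C.-K. Lai, K.-S. Lau, Exponential spectra in $L^2(\mu)$, Appl. Comput. Harmon. Anal. 34 (2013), 327--338.

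\bibitem{I} A. E. Ingham, Some trigonometrical inequalities with applications to the theory of series, Math. Z. 41 (1936), 367--379.

\bibitem{JW} B. Jessen, A. Wintner, Distribution functions and the Riemann zeta function, Trans. Amer. Math. Soc. 38 (1935), 48--88.

\bibitem{JP} P. Jorgensen, S. Pedersen, Dense analytic subspaces in fractal $L^2$-spaces, J. Anal. Math. 75 (1998), 185--228.

\bibitem{Kah} J.-P. Kahane, Baire's category theorem and trigonometric series, J. Anal. Math. 80 (2000), 143--182.

\bibitem{Kau} R. Kaufman, A functional method for linear sets, Israel J. Math. 5 (1967), 185--187.

\bibitem{LW} I. {\L}aba, Y. Wang, On spectral Cantor measures, J. Funct. Anal. 193 (2002), 409--420.

\bibitem{LSX} C.-K. Lai, R. Shi, Y.-H. Xie, A new type of deterministic Salem sets and its spectrality, arXiv:2609.22772.

\bibitem{Lev} N. Lev, Fourier frames for singular measures and pure type phenomena, Proc. Amer. Math. Soc. 146 (2018), 2883--2896.

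\bibitem{LMW} W. Li, J. J. Miao, Z. Wang, Weak convergence and spectrality of infinite convolutions, Adv. Math. 404 (2022), 108425.

\bibitem{Lu} Z.-Y. Lu, Integer reciprocal contraction ratios of self-similar spectral measures, arXiv:2611.38773.

\bibitem{MW} Y.-Q. Mao, Z.-Y. Wu, On the spectrality of non-homogeneous self-similar measures, arXiv:2611.18106.

\bibitem{P} J. Peyri\`ere, \'Etude de quelques propri\'et\'es des produits de Riesz, Ann. Inst. Fourier 25 (1975), 127--169.

\bibitem{S} R. S. Strichartz, Mock Fourier series and transforms associated with certain Cantor measures, J. Anal. Math. 81 (2000), 209--238.

\bibitem{T} T. Tao, Fuglede's conjecture is false in 5 and higher dimensions, Math. Res. Lett. 11 (2004), 251--258.

\bibitem{Z} T. Zhang, Both directions of Fuglede's conjecture fail in dimension two, arXiv:2607.15632.

\bibitem{Zy} A. Zygmund, Trigonometric Series, 2nd ed., Cambridge University Press, 1959.

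\end{thebibliography}
\end{document}
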